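# How Many Hidden Wake States Can Hypnograms Reveal? A Sharp Limit for Power-Law Wake Durations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

**Study Objectives:** Wake bouts during sleep follow a power law in pooled data, whereas sleep bouts are exponential. This contrast has been taken as evidence of scale-free wake control. We ask: (i) How many hidden wake states can such data prove to be necessary? (ii) What remains of this evidence when every subject may have different dynamics?

**Design:** Mathematical analysis of all statistical tests between a power law of exponent $\alpha$ and Markov chains with $k$ hidden wake states, one chain per subject.

**Setting:** Theoretical study.

**Subjects:** A general cohort of $N$ subjects with $m$ wake bouts each. No new recordings are analyzed.

**Results:** For every $m\ge2$ and unrestricted bout length, there is a sharp threshold at

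$$k\simeq \frac{\ln^2(m\sqrt N)}{4\pi^2\alpha}.$$

Below it, an explicit test separates the power law from all $k$-state cohorts. Above it, no test does appreciably better than guessing, even with the complete hypnograms. We also obtain the threshold when bout length is limited. For a single chain, the Kolmogorov–Smirnov test is defeated by half as many states. For groups of the size originally studied, no test at the 5% level has power above 33% to exclude eight wake states per subject.

**Conclusions:** The power law can be tested at the level of individuals with two bouts per subject. However, the complexity that it certifies grows only as the squared logarithm of the sample size, and subjects count only through the square root of their number.

## INTRODUCTION

The durations of sleep and wake bouts carry information that the percentage of time in each stage does not. Lo et al. [1,2] found that light, slow-wave and REM sleep have exponential durations. The cumulative distribution of wake durations instead decays as $d^{-\alpha}$, with $\alpha=1.11$ in normal subjects and $1.28$ in sleep apnea [1]. They concluded that wake control is scale-free and differs fundamentally from sleep control. The pattern has since been reported in other species [3] and in larger clinical cohorts [4]. Together with the asymmetry of stage transitions, it has been interpreted as a sign of criticality [5].

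This interpretation faces two difficulties. The first is that a few exponentials can resemble a power law [6]. Wake durations have been fitted by such sums [7], and Chu-Shore et al. [8] explored by simulation when the Kolmogorov–Smirnov test confuses the two forms. Model selection on other human activity data often prefers two to four components [9]. These studies concern particular procedures, and leave open what a better procedure could achieve.

The second difficulty is pooling. Exponential durations with a different rate in each subject can add up to an exact power law [10]. Lo et al. left open whether individuals obey the group statistics, and suggested that ten or more nights per subject would be required [1].

Two mathematical results come closest to these questions. Kim et al. [11] determined the sample size needed to distinguish two finite mixtures of exponentials with separated rates. Darrow [12] recently found the sharp number of real exponentials needed to approximate a power law to a given accuracy. Neither gives the statistical limit for a power law, and neither treats subjects who differ from one another.

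Here we resolve both difficulties in one theorem. We determine, with its exact leading constant, the number of hidden wake states per subject that any analysis can exclude. The result covers every division of the data into equal numbers of bouts per subject, and arbitrary transitions among the hidden states.

## METHODS

### Durations and study design

A wake bout lasts $D\in\{1,2,\dots\}$ epochs. The power law of Ref. [1] is

$$P(d)=\Pr(D\ge d)=d^{-\alpha},\qquad \alpha>0. \tag{1}$$

We observe $m$ bouts from each of $N$ subjects. To allow for a finite recording, we record $\min(D,d_*)$, where the horizon $d_*$ is an integer or $\infty$. We write

$$n=m\sqrt N,\qquad \ell=\ln n,\qquad x_+=\max(x,0).$$

The letters $c$ and $C$, and the constants in $O(\cdot)$, denote positive numbers that depend only on $\alpha$ and may change from line to line.

### Hidden-state models

A *$k$-state law* is the law of the time that a Markov chain spends in a set of $k$ states:

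$$Q(d)=\Pr(D\ge d)=a^{\mathsf T}B^{d-1}\mathbf 1. \tag{2}$$

Here $a$ is the vector of entry probabilities and $B$ is any $k\times k$ substochastic matrix. Cycles, delays and complex eigenvalues are allowed. A diagonal $B$ gives a mixture of geometric laws, the discrete form of a sum of exponentials.

In a *$k$-state cohort*, subject $i$ has its own $k$-state law $Q_i$, and all durations are independent. This describes any Markov model with one state per sleep stage and $k$ wake states. By the Markov property, its wake bouts entered from light sleep are independent and obey (2).

If all subjects are assumed to share one chain, they act as a single subject with $mN$ bouts. The case $N=1$ therefore covers that assumption.

### Risk of a test

A test chooses between two hypotheses: all durations are independent with law (1), or the data come from some $k$-state cohort. Its risk is the error probability under (1) plus the largest error probability over $k$-state cohorts. Let $R_k$ be the infimum of the risk over all tests.

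Guessing has risk 1. A test of the $k$-state hypothesis at level 5% has power at most $0.05+1-R_k$ against the power law.

### A within-subject test

We first choose the durations at which the test looks. Put

$$U=\frac{\ell-14\ln\ell}{\alpha},\qquad V=\min\Big(U,\ln\frac{d_*}{4}\Big),\qquad \sigma(v)=\frac{\alpha(U-v)}{2\pi^2}.$$

Starting from $v_1=3\ln\ell$, define $v_1<\dots<v_K\le V$ by $\int_{v_1}^{v_i}\sigma=i-1$, with $K$ as large as possible. Let $t_i=\lceil e^{v_i}\rceil$, and let $\mathcal D$ be the set of sums $t_i+t_j$.

Let $I_{ir}(d)$ equal 1 if bout $r$ of subject $i$ lasts at least $d$ epochs, and 0 otherwise. Define

$$S_d=\frac1N\sum_{i=1}^N\frac{1}{m(m-1)}\sum_{r\ne s}\big[I_{ir}(d)-P(d)\big]\big[I_{is}(d)-P(d)\big]. \tag{3}$$

This is the usual unbiased estimate of $N^{-1}\sum_i[Q_i(d)-P(d)]^2$, familiar from tests of binomial homogeneity [13]. Deviations of opposite sign in different subjects cancel in a pooled histogram, but they add in (3).

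The test rejects the power law if $nS_d/P(d)>\ell^3$ for some $d\in\mathcal D$.

## RESULTS

The threshold is

$$\kappa=\frac1{2\pi^2}\int_0^{\ln d_*}(\ell-\alpha v)_+\,dv=\frac{\ell^2-(\ell-\alpha\ln d_*)_+^2}{4\pi^2\alpha}. \tag{4}$$

It equals $\ell^2/(4\pi^2\alpha)$ whenever $d_*\ge n^{1/\alpha}$.

**Theorem 1.** *Fix $\alpha>0$. There are constants $C$ and $n_0$ such that the following holds for all $N\ge1$, $m\ge2$ and $d_*$ with $n\ge n_0$.*

*(a) If $k\le\kappa-C\ell\ln\ell$, then $R_k\le C/\ell^2$, and the within-subject test achieves this bound.*

*(b) If $k\ge\kappa+C\ell\ln\ell$, then $R_k\ge1-C/\ell^2$. This remains true if only mixtures of geometric laws are allowed.*

*Part (a) also holds if only a fixed fraction $\varepsilon>0$ of the subjects have $k$-state laws and the others have arbitrary laws. The constants then depend on $\varepsilon$ too.*

Part (a) is proved in Appendices A and B, and part (b) in Appendices C and D.

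The condition $m\ge2$ is necessary. For $\lambda$ drawn from the gamma distribution of shape $\alpha$ and unit scale, $\mathbb E\,e^{-\lambda(d-1)}=d^{-\alpha}$. Thus $R_1=1$ when $m=1$, however large $N$ is.

Solving (4) for $\ell$ gives the required sample size.

**Corollary 2.** *Let $d_*=\infty$, $m\ge2$ and $k\to\infty$. The sample size at which $k$ states per subject can be excluded satisfies*

$$\ln(m\sqrt N)=2\pi\sqrt{\alpha k}+O(\ln k).$$

We next compare with the Kolmogorov–Smirnov test, the standard tool for this problem [8,11,14].

**Proposition 3.** *Let $N=1$, $d_*=\infty$ and $m\to\infty$, and let $\hat P$ be the empirical version of $P$. There are $k$-state laws with $k=\kappa/2+O(\ell\ln\ell)$ for which the statistic $\sqrt m\,\sup_d|\hat P(d)-P(d)|$ has the same limiting distribution as under the power law.*

The within-subject test therefore excludes asymptotically at least twice as many states. The proof is in Appendix F, and Table 1 collects the thresholds.

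The construction behind part (b) also gives bounds at finite sizes (Appendix E).

**Proposition 4.** *Let $1.1\le\alpha\le1.3$, with any horizon. Then $R_8\ge0.72$ if $n\le240$, and $R_{16}\ge0.79$ if $n\le24\,000$.*

Table 1 of Ref. [1] corresponds to about 24 wake bouts per night in the normal group and 33 in the apnea group, with $N=48$ in each. These counts give $n\approx166$ and $n\approx229$. For designs of this size, no 5% test of the eight-state hypothesis has power above 33%. With one million subjects and 24 bouts each, no such test of the sixteen-state hypothesis has power above 26%.

Finally, the rest of the hypnogram does not help. Consider a reference process whose sequence of stages is any Markov chain, with independent durations that are geometric in sleep and follow (1) in wake. Observe each subject through $m$ wake bouts.

**Proposition 5.** *Theorem 1(b) and Proposition 4 remain valid for tests that also use the sequence of stages and all sleep durations. The alternatives are Markov chains with three sleep states and $k$ wake states, whose stage sequence has exactly the reference law.*

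*Proof.* Both lower bounds use mixtures of geometric laws. Split wake into one state per component. Enter these states with the mixture weights, and on leaving choose the next stage as in the reference process. The stage sequence and the sleep durations are then independent of the wake durations, and have the same law under both hypotheses. They leave the total variation distance unchanged. ∎

**Table 1.** Leading-order number of hidden wake states that makes the power law undetectable, for $d_*=\infty$.

| Competing model | Analysis | Number of states |
|---|---|---|
| Own chain per subject, $m=1$ | Best test | $1$ |
| Own chain per subject, $m\ge2$ | Best test | $\ln^2(m\sqrt N)/(4\pi^2\alpha)$ |
| One shared chain | Best test | $\ln^2(mN)/(4\pi^2\alpha)$ |
| One shared chain | Kolmogorov–Smirnov | at most $\ln^2(mN)/(8\pi^2\alpha)$ |

## DISCUSSION

The analysis gives the contrast between sleep and wake an exact meaning, and leads to four observations.

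1. An exponential stage is reproduced by one state at every sample size. Power-law wake requires a number of states that grows without bound, so a real difference can be demonstrated. Equation (4) is the most that can be demonstrated. Because part (b) needs no transitions among wake states, cycles and irreversible dynamics within wake bring no saving at leading order.

2. Two bouts per subject already permit conclusions about individuals. For fixed $m\ge2$ and large $N$, they retain one quarter of the threshold available under a shared chain. The cost is that the required number of bouts is squared, to leading exponential order. In $n$, ten times as many bouts per subject count as much as a hundred times as many subjects. The same result covers variation through the night, if each block of $m$ bouts with constant parameters is treated as a subject.

3. The cohorts of Proposition 5 can have any transition asymmetry, so asymmetry adds no evidence for scale-free wake dynamics over these cohorts. In Appendix E, the same family of exit rates serves for both reported exponents. The steeper decay in apnea is therefore compatible with a change only in how often each rate is used.

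4. As a statement about approximation, the area formula (4) is Darrow's. His weighted lower bound for sums of real exponentials [12, Theorem 3.1] gives it for weight $d^{\alpha/2}$ and accuracy $n^{-1/2}$. His upper bound uses tapered quadrature, which goes back to earlier work [15]. What is new here is the statistical threshold at $n=m\sqrt N$. Its main ingredient is a random family of chains whose average is *exactly* the power law, at no leading-order cost in states. A single approximation shared by all subjects would need up to four times as many. Our lower bound on the error also covers all chains observed at whole epochs, including those with complex or repeated eigenvalues.

Theorem 1 is asymptotic. Its remainder dominates at present clinical sample sizes, and also when $d_*$ stays fixed as $n$ grows. The constants of the test have not been tuned. Proposition 4 applies at finite sizes, but its counts are upper bounds and are probably generous.

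Part (a) assumes a specified exponent, equal numbers of bouts, and independence within a subject. It does not cover subject-specific exponents, hidden memory carried through sleep, or scoring errors. Enlarging either hypothesis cannot weaken part (b). None of these results shows that wake control has few states. Applying statistic (3) to repeated recordings is the natural next step.

## APPENDIX

In Appendices A, B and D, $n$ is sufficiently large in terms of $\alpha$.

### A. Distance between the power law and any k-state law

If $V\le v_1$, then $\kappa=O(\ell\ln\ell)$ and part (a) is empty. Assume therefore that $V>v_1$.

The integral $\int_{v_1}^V\sigma$ differs from (4) in two ways. It omits intervals of length $O(\ln\ell)$, on which the integrand is at most $\ell$. It also lowers the integrand by $O(\ln\ell)$ over a length $O(\ell)$. Hence

$$\kappa-C\ell\ln\ell<K\le C\ell^2. \tag{A1}$$

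Since $t_i\le2e^V$, every $d\in\mathcal D$ satisfies

$$d\le d_*,\qquad P(d)\ge(4e^U)^{-\alpha}\ge1/n. \tag{A2}$$

**Lemma A.** *Every $k$-state law with $k<K$ satisfies*

$$\sum_{i,j=1}^K\frac{[Q(t_i+t_j)-P(t_i+t_j)]^2}{P(t_i+t_j)}\ge\frac{c\,\ell^{12}}{nK^2}.$$

*Proof.* We use the classical rank bound for Hankel matrices. Define

$$G_{ij}=(t_it_j)^{\alpha/4}P(t_i+t_j),\qquad G'_{ij}=(t_it_j)^{\alpha/4}Q(t_i+t_j).$$

Since $Q(t_i+t_j)=(a^{\mathsf T}B^{t_i})(B^{t_j-1}\mathbf 1)$, the matrix $G'$ has rank at most $k<K$. Applying $G-G'$ to a unit vector in the kernel of $G'$ shows that its Frobenius norm is at least the smallest singular value of $G$. Also $(t_it_j)^{\alpha/2}\le1/P(t_i+t_j)$. It is therefore enough to show that $G$ is positive definite with

$$\operatorname{tr}G^{-1}\le C\ell Ke^{\alpha U/2}=CK\sqrt n\,\ell^{-6}. \tag{A3}$$

*Comparison with a Cauchy matrix.* Put $x_i=\ln t_i$ and $H_\alpha(x)=[2\cosh(x/2)]^{-\alpha}$. Then

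$$G_{ij}=(t_it_j)^{-\alpha/4}H_\alpha(x_i-x_j).$$

By the beta integral, the Fourier transform of $H_\alpha$ is $|\Gamma(\alpha/2+i\xi)|^2/\Gamma(\alpha)$. By Stirling's formula, this is at least $c(1+|\xi|)^{-1}e^{-\pi|\xi|}$.

Set $b=1+1/\ell$. Since $1+|\xi|\le\ell e^{|\xi|/\ell}$, the transform is at least $(c/\ell)e^{-\pi b|\xi|}$. The transform of $H_1(x/b)$ is $\pi b/\cosh(\pi b\xi)\le4\pi e^{-\pi b|\xi|}$. In the order of quadratic forms, it follows that

$$\big[H_\alpha(x_i-x_j)\big]\succeq\frac c\ell\,Y,\qquad Y_{ij}=H_1\Big(\frac{x_i-x_j}{b}\Big)=\frac{\sqrt{s_is_j}}{s_i+s_j},$$

where $s_i=e^{x_i/b}$. The $s_i$ are distinct, as shown next. Thus $Y$ is positive definite, and Cauchy's determinant formula gives

$$(Y^{-1})_{ii}=2\prod_{j\ne i}\coth^2\frac{|x_i-x_j|}{2b}.$$

*Bounding the product.* Since $\sigma\le\ell$, the $v_i$ are at least $1/\ell$ apart. Rounding gives $0\le x_i-v_i\le\ell^{-3}$. Hence $|x_i-x_j|\ge(1-\ell^{-2})|v_i-v_j|$.

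Put $b'=b/(1-\ell^{-2})=\ell/(\ell-1)$ and $\varphi(x)=\ln\coth(|x|/2b')$. This function decreases in $|x|$, and satisfies $\int_{\mathbb R}\varphi=b'\pi^2/2$ and $\int_{\mathbb R}|x|\varphi\le C$.

Each interval between consecutive $v_j$ has $\sigma$-mass 1. Bound each term below by the integral over the adjacent interval on the side of $v_i$:

$$\sum_{j\ne i}\varphi(v_j-v_i)\le\int_{v_1}^{v_K}\varphi(v-v_i)\sigma(v)\,dv\le\frac{b'\pi^2}{2}\sigma(v_i)+C.$$

The last step uses $\sigma(v)\le\sigma(v_i)+C|v-v_i|$. Because $(b'-1)\sigma(v_i)\le C$, we obtain $(Y^{-1})_{ii}\le Ce^{\alpha(U-v_i)/2}$. Therefore

$$\operatorname{tr}G^{-1}\le C\ell\sum_it_i^{\alpha/2}(Y^{-1})_{ii}\le C\ell Ke^{\alpha U/2},$$

which is (A3). ∎

### B. Proof of Theorem 1(a)

By (A1), we may assume $k<K$. By (A2), the statistics $S_d$ are observable for $d\in\mathcal D$.

Fix $d$, and write $p=P(d)$, $q_i=Q_i(d)$, $e_i=q_i-p$ and $\Delta^2=N^{-1}\sum_ie_i^2$. Expanding (3) in the centered indicators gives $\mathbb ES_d=\Delta^2$ and

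$$\operatorname{Var}S_d=\frac1{N^2}\sum_i\left[\frac{4e_i^2q_i(1-q_i)}{m}+\frac{2q_i^2(1-q_i)^2}{m(m-1)}\right]. \tag{B1}$$

*Under the power law,* all $e_i$ vanish, so $nS_d/p$ has mean 0 and variance at most 4. By Chebyshev's inequality and a union bound, the test rejects with probability at most $4K^2/\ell^6\le C/\ell^2$.

*Under the alternative,* sum Lemma A over the subjects that have $k$-state laws. The other subjects contribute nonnegative terms to $\Delta^2$. Among the $K^2$ pairs $(i,j)$, there is thus one whose duration $d=t_i+t_j$ satisfies

$$\mu:=\frac{n\Delta^2}{p}\ge\frac{c\,\varepsilon\,\ell^{12}}{K^4}\ge c\,\varepsilon\,\ell^4.$$

For large $n$ this exceeds $2\ell^3$.

In (B1), use $q_i\le p+|e_i|$, $\sum_i|e_i|^3\le N^{3/2}\Delta^3$ and $Nm\ge n$. This gives

$$\operatorname{Var}S_d\le\frac{4p\Delta^2}{n}+\frac{4\Delta^3}{n}+\frac{8(p^2+\Delta^2)}{n^2}.$$

By (A2), $(n\Delta)^2=\mu np\ge\mu$. Hence

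$$\frac{\operatorname{Var}S_d}{\Delta^4}\le\frac{12}{\mu}+\frac4{\sqrt\mu}+\frac8{\mu^2}.$$

The test can accept the power law only if $S_d\le\Delta^2/2$. By Chebyshev's inequality, this has probability at most $C/\sqrt\mu\le C/(\sqrt\varepsilon\,\ell^2)$. ∎

### C. Random chains whose average is the power law

We work with a continuous duration $t\ge0$ and set $D=1+\lfloor t\rfloor$. Exponential laws then become geometric, and the density $f(t)=\alpha(1+t)^{-\alpha-1}$ becomes (1). Rounding and censoring cannot increase total variation distance. We have

$$f(t)=\int_{\mathbb R}g(u)\,e^{u-te^u}\,du,\qquad g(u)=\frac{e^{\alpha u-e^u}}{\Gamma(\alpha)},\qquad\int_{\mathbb R} g=1.$$

Let $\rho$ be a continuous function on $\mathbb R$ with a positive lower bound, and put $\Phi(u)=\int_0^u\rho$. For a shift $\omega\in[0,1)$ and $j\in\mathbb Z$, define nodes, rates and weights by

$$u_j=\Phi^{-1}(j+\omega),\qquad\lambda_j=e^{u_j},\qquad W_j=\frac{g(u_j)}{\rho(u_j)}.$$

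Set $M_\omega=\sum_jW_j$ and $\tilde f_\omega(t)=\sum_jW_j\lambda_je^{-\lambda_jt}$. We keep the nodes in a fixed interval and call the others the *reserve*.

**Lemma C.** *Suppose that for every $\omega$ at most $J$ nodes are kept, the reserve has total weight at most $w$, and $\int(\tilde f_\omega-f)^2/f\le\gamma^2<1$. Then there is a random cohort of mixtures of at most $J+1$ exponentials whose data are within total variation distance*

$$\frac12\left[\exp\Big(\frac{n^2\gamma^4}{2(1-\gamma)^4}\Big)-1\right]^{1/2}+\frac{n^2w^2}{2(1-\gamma)^2} \tag{C1}$$

*of $mN$ independent draws from $f$. In particular, $1-R_{J+1}$ is at most (C1).*

*Proof. Removing the bias.* The substitution $y=\Phi(u)$ gives

$$\int_0^1M_\omega\,d\omega=1,\qquad\int_0^1\tilde f_\omega\,d\omega=f.$$

Draw $\omega$ with probability density $M_\omega$, and put $f_\omega=\tilde f_\omega/M_\omega$. Then $f_\omega$ is a probability density, and $\mathbb Ef_\omega=f$ exactly.

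By Cauchy–Schwarz, $|M_\omega-1|\le\gamma$. Therefore

$$\int\frac{(f_\omega-f)^2}{f}=\frac{\int(\tilde f_\omega-f)^2/f-(M_\omega-1)^2}{M_\omega^2}\le\delta:=\frac{\gamma^2}{(1-\gamma)^2}.$$

*Comparing cohorts.* Give each subject an independent shift and $m$ draws from the corresponding $f_\omega$. We apply the second-moment method [16]. For independent shifts $\omega$ and $\omega'$, let

$$Z=\int\frac{(f_\omega-f)(f_{\omega'}-f)}{f}.$$

Then $\mathbb EZ=0$, $|Z|\le\delta$ and $1+Z\ge0$. The likelihood ratio of one subject's data with respect to the power law has second moment

$$\mathbb E(1+Z)^m\le\mathbb Ee^{mZ}\le\cosh(m\delta)\le e^{m^2\delta^2/2}.$$

For $N$ subjects the second moment is at most $e^{n^2\delta^2/2}$. Total variation is at most half the square root of the $\chi^2$ divergence, which gives the first term of (C1).

*Reducing the reserve to one state.* Let each subject draw one reserve node with probability proportional to $W_j$, and give that node the whole reserve weight. Couple it with the first reserve node used by that subject in the full mixture.

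The two data sets agree unless some subject uses the reserve at least twice. This has probability at most $N\binom m2w^2/(1-\gamma)^2$, which is bounded by the second term of (C1).

Finally, the largest error of a test over all cohorts is at least its average error over the random cohort. Its risk is therefore at least one minus the total variation distance. ∎

### D. Proof of Theorem 1(b)

Choose

$$\theta=\frac\pi2-\frac1\ell,\qquad\nu=\frac{\alpha}{4\pi\theta},\qquad e^{\alpha u_*}=\frac{1}{n\,\ell^{2\alpha+5}},\qquad\rho(u)=1+\nu\ln(1+e^{u-u_*}).$$

Keep the nodes in $[u_*,\ln2\ell]$.

*Accuracy.* We use the standard contour estimate for the trapezoidal rule [15]. The functions $\rho$ and $\Phi$ are analytic for $|\operatorname{Im}z|<\pi$. For $|y|\le\theta$ and $r>0$, we have $|1+re^{iy}|\ge\max(1,r)$. Integrating $\operatorname{Re}\rho$ in the vertical direction gives

$$\frac{\operatorname{Im}\Phi(u+iy)}{y}\ge1+\nu(u-u_*)_+\qquad(0<|y|\le\theta). \tag{D1}$$

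Put $F_t(z)=\exp[(\alpha+1)z-(1+t)e^z]/\Gamma(\alpha)$. Then $f(t)=\int F_t$ and $\tilde f_\omega(t)=\sum_jF_t(u_j)/\rho(u_j)$.

Integrate $F_t(z)\cot[\pi(\Phi(z)-\omega)]/2i$ around rectangles with horizontal sides $\operatorname{Im}z=\pm\theta$. By (D1), the only poles are the $u_j$, and the residue theorem produces the sum for $\tilde f_\omega$.

Place the vertical sides at real points where $\Phi-\omega$ is a half-integer. The cotangent is uniformly bounded on these sides. Near the real axis this follows from $|\operatorname{Im}\rho|\le\nu\theta$, and away from it from (D1). Since $F_t\to0$ uniformly at both ends of the strip, the vertical contributions vanish in the limit.

On the upper and lower sides, the cotangent differs from $-i$ and $+i$ by at most $2/(e^{2\pi|\operatorname{Im}\Phi|}-1)$. The constant parts give $f(t)$ by Cauchy's theorem. Using (D1), $2\pi\theta\nu=\alpha/2$ and $e^{2\pi\theta}\ge3$, we find

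$$|\tilde f_\omega(t)-f(t)|\le\int_{\mathbb R}|F_t(u+i\theta)|\,e^{-\alpha(u-u_*)_+/2}\,du.$$

For both $s=0$ and $s=\alpha/2$, the last factor is at most $e^{-s(u-u_*)}$. The integral is then at most

$$e^{su_*}\,\frac{\Gamma(\alpha+1-s)}{\Gamma(\alpha)}\,[(1+t)\cos\theta]^{-(\alpha+1-s)}.$$

Since $\cos\theta\ge1/(2\ell)$, this yields

$$|\tilde f_\omega(t)-f(t)|\le C\ell^{\alpha+1}f(t)\min\Big\{1,\ [e^{u_*}(1+t)]^{\alpha/2}\Big\}.$$

Squaring, dividing by $f$ and integrating, we may take

$$\gamma^2= C\ell^{2\alpha+2}e^{\alpha u_*}(1+\alpha|u_*|)\le\frac{C}{n\ell^2}.$$

*Reserve.* We have $W_j\le g(u_j)$. Each unit interval below $u_*$ contains at most $C$ nodes, so these nodes have total weight at most $Ce^{\alpha u_*}$.

For $j\ge0$, the interval $[j+\ln2\ell,\ j+1+\ln2\ell]$ contains at most $C(\ell+j)$ nodes. On it, $g\le C\exp(-3\ell e^j/2)$. These nodes have total weight at most $C\ell n^{-3/2}$.

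Thus we may take $w=C/(n\ell)$, and (C1) is at most $C/\ell^2$.

*Finite horizon.* If $d_*<\infty$, consider the components of a subject's mixture with $\lambda\le1/d_*$. Let $r=\lceil\ell\rceil$. By Carathéodory's theorem, they can be replaced by at most $r$ of them, with nonnegative weights and the same moments of $\lambda$ of orders $0,\dots,r-1$.

The Taylor remainder of $\lambda e^{-\lambda t}$ after degree $r-1$ in $\lambda$ is at most $\lambda^rt^{r-1}/(r-1)!$. Its integral over $[0,d_*]$ is at most $1/r!$. The law of one censored duration therefore changes by at most $2/r!$ in total variation. Over $mN\le n^2$ durations, the change is at most $2n^2/r!\le2/n$.

*Number of states.* Each subject now has at most

$$r+2+\int_{\max(u_*,-\ln d_*)}^{\ln2\ell}\rho(u)\,du$$

components. The part $u>0$ contributes $O(\ell\ln\ell)$. On the remaining range, which has length $O(\ell)$, put $v=-u$. Since $\nu/\alpha=[1+O(1/\ell)]/(2\pi^2)$,

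$$\rho(u)\le C+\nu(u-u_*)\le\frac{(\ell-\alpha v)_+}{2\pi^2}+O(\ln\ell).$$

The count is therefore at most $\kappa+O(\ell\ln\ell)$. ∎

### E. Proof of Proposition 4

Apply Lemma C with constant $\rho=1/h$. Keep the $J$ rates in $(\Lambda e^{-Jh},\Lambda]$, and put $\xi=2\pi/h$. Poisson summation gives, for all $t$ and $\omega$,

$$\left|\frac{\tilde f_\omega(t)}{f(t)}-1\right|\le2\sum_{j\ge1}\frac{|\Gamma(\alpha+1+ij\xi)|}{\Gamma(\alpha+1)}.$$

The product formula

$$\frac{|\Gamma(x+i\xi)|^2}{\Gamma(x)^2}=\prod_{j\ge0}\Big[1+\frac{\xi^2}{(x+j)^2}\Big]^{-1}$$

shows that this ratio increases with $x>0$. At $x=5/2$ it equals

$$\psi(\xi)^2=\frac{(1+4\xi^2)(1+4\xi^2/9)}{\cosh\pi\xi}.$$

Also $\psi(j\xi)\le\sqrt2\,j^2e^{-\pi(j-1)\xi/2}\psi(\xi)$. For $\alpha\le3/2$ and $\xi\ge5$, we may therefore take $\gamma=2.01\,\psi(\xi)$.

The slow reserve is bounded by a geometric series. For the parameters in Table 2, the fast reserve is at most 1.01 times the value of $hg$ at $\ln\Lambda$. Using $\Gamma(\alpha)\ge0.885$ and $1.1\le\alpha\le1.3$, we may take

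$$w=\frac{h}{0.885}\left[\frac{(\Lambda e^{-Jh})^{1.1}}{1-e^{-1.1h}}+1.01\,\Lambda^{1.3}e^{-\Lambda}\right].$$

Substitution gives Table 2. The bound (C1) increases with $n$, $\gamma$ and $w$, and the proposition follows. ∎

**Table 2.** Parameters for Proposition 4. The last four columns are upper bounds obtained from the formulas above.

| $n$ | $h$ | $J$ | $\Lambda$ | $\gamma$ | $w$ | First term of (C1) | Second term of (C1) |
|---|---|---|---|---|---|---|---|
| 240 | 1.25 | 7 | 12 | $3.75\times10^{-2}$ | $2.15\times10^{-3}$ | 0.132 | 0.145 |
| 24 000 | 0.875 | 15 | 16 | $2.53\times10^{-3}$ | $2.23\times10^{-5}$ | 0.056 | 0.145 |

### F. Proof of Proposition 3

Darrow [12, Theorem 3.2] proves that $t^{-\alpha}$ can be approximated on $[1,\infty)$ with uniform error below $e^{-L}$ by a sum $E(t)$ of

$$\frac{L^2}{2\pi^2\alpha}+O(L\ln(L+2))$$

decaying exponentials with positive weights. Take $L=\ell/2+\ln\ell$. Then $Q(d)=E(d)/E(1)$ is a mixture of $\kappa/2+O(\ell\ln\ell)$ geometric laws, and $\sup_d|Q(d)-P(d)|\le3/(\ell\sqrt m)$.

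Generate samples from $P$ and $Q$ using the same $m$ uniform variables, whose empirical process we denote by $\beta_m$. The two statistics are

$$\sup_d|\beta_m(P(d))|\qquad\text{and}\qquad\sup_d\big|\beta_m(Q(d))+\sqrt m\,[Q(d)-P(d)]\big|.$$

By Donsker's theorem, the first converges in distribution and $\beta_m$ is asymptotically equicontinuous. The difference between the two statistics therefore tends to zero in probability. ∎
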